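\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\fp}{\mathsf{fp}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\operatorname{poly}}

\title{Locality of Reference and the Size of CNF Encodings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krapivin, Przybocki, and Subercaseaux showed that a nondeterministic computation
that takes time $t$ and reads $b$ out of $m$ advice bits has a CNF encoding with
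$\Ot(t+\sqrt{mb})$ clauses. We prove a stronger Cook--Levin theorem that takes
into account where the reads fall. If the computation touches $W(B)$ advice blocks
of size $B$, then $\Ot(t)+m^{o(1)}\max_B W(B)\sqrt{B}$ clauses suffice. The maximum
is always $O(\sqrt{mb})$ and can be polynomially smaller, and we show that it is
optimal for every possible profile $W$. The proof arranges the advice along
Ruzsa--Szemer\'edi graphs, so that many simultaneous lookups share the same wide
clauses without interfering.

As a consequence, every $k$-CNF function whose solutions lie in a Hamming ball of
radius $s\le\sqrt n$ has an encoding with $n^{k/2+o(1)}\sqrt{s}$ clauses. At
$s=\sqrt n$ the exponent is $k/2+1/4$, where the earlier theorem gives $3k/4$ and
the lower bound is $k/2$. For degree-$k$ equations on inputs of weight $s$ we prove
that this bound is tight. We also get polynomially smaller encodings of $k$-clique
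and of dense binary constraint satisfaction problems. Induced matchings help even
without advice: a variable rotation of $n$ bits can be encoded with
$O(n\lg\lg n)$ clauses.
\end{abstract}

\section{Introduction}

How many clauses are needed to express a computation as a CNF formula? For a
nondeterministic RAM running in time $t$, Robson's version of the Cook--Levin
theorem gives $O(t\lg t)$ clauses~\cite{Rob91}. Many reductions to SAT also involve
a large fixed object, such as a graph or a table of constraints, of which each
candidate solution inspects only a small part. Krapivin, Przybocki, and
Subercaseaux~\cite{KPS26} model this object as advice and study the following measure.

\begin{definition}[Encoding]
A CNF formula $\varphi(x,y)$ \emph{encodes} $f\colon\bits^n\to\bits$ if
$f^{-1}(1)=\{x:\exists y\ \varphi(x,y)\}$. The variables $y$ are \emph{auxiliary},
and clauses may have any width. We write $\enc(f)$ for the least number of clauses
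in an encoding of $f$.
\end{definition}

Their main theorem says that $\enc(f)=\Ot(t+\sqrt{mb})$ if $f$ can be computed in
nondeterministic time $t\ge n$ by reading $b$ bits of an $m$-bit advice string. Here
$\Ot$ hides polylogarithmic factors, and $\lg$ is the binary logarithm. This bound
charges the same for $b$ scattered reads as for $b$ reads inside a few rows of a
matrix. We show that the difference matters by polynomial factors, and we determine
how it matters.

\subsection{Our results}

We measure a set of reads at all block sizes at once, as in the cache-oblivious
model~\cite{FLPR99}, with a block of size $B$ costing $\sqrt B$.

\begin{definition}[Footprint]
Let $m\ge2$, $\ell:=\lceil\lg m\rceil$, and $R\subseteq\{0,\dots,m-1\}$. Let
$W_j(R):=|\{\lfloor a/2^j\rfloor:a\in R\}|$ be the number of aligned blocks of size
$2^j$ that $R$ meets. The \emph{footprint} of $R$ is
\[
  \fp(R):=\max_{0\le j\le\ell}\,2^{j/2}\,W_j(R).
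\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $f\colon\bits^n\to\bits$ be computed by a nondeterministic RAM with $m$ bits of
advice, and let $t\ge n$ and $Q\ge\sqrt m$. Suppose that every $x\in f^{-1}(1)$ has
an accepting run that takes time at most $t$ and whose set of advice addresses has
footprint at most $Q$. Then
\[
  \enc(f)\le\Ot(t)+Q\cdot2^{O(\lg^{2/3}m)}.
\]
Given $t$, $Q$, and the advice, the encoding can be built in deterministic time
$\poly(t+m)$.
\end{theorem}

Since $W_j(R)\le\min\{|R|,2^{\ell-j}\}$, we have $\fp(R)\le\sqrt{2m|R|}$. Thus
Theorem~\ref{thm:main} contains the theorem of~\cite{KPS26}, up to a factor
$m^{o(1)}$ in place of a polylogarithm. It also gives the right dependence on the
block counts, whatever they are.

\begin{proposition}\label{prop:profile}
Let $\ell\ge1$, and let $R_0\subseteq\{0,\dots,2^\ell-1\}$ be nonempty. There is a
function $f$ with $\enc(f)=\Omega(\fp(R_0)/\ell^2)$ that is computed in time
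$|R_0|\poly(\ell)$ by a deterministic machine with $2^\ell$ bits of advice, all of
whose read sets $R$ satisfy $W_j(R)\le W_j(R_0)$ for every $j$.
\end{proposition}

The main open problem of~\cite{KPS26} is the encoding complexity of $k$-CNF
functions, which lies between $\Omega_k(n^{k/2})$ and
$n^k/2^{\Omega_k(\sqrt{\lg n})}$. They show that the lower bound is nearly tight for
random $k$-CNF functions, whose solutions lie in a Hamming ball of logarithmic
radius. Theorem~\ref{thm:main} handles worst-case formulas and polynomial radii.

\begin{theorem}\label{thm:sparse}
Fix $k\ge2$, and let $1\le s\le n$. Let $P$ be a multilinear polynomial of degree at
most $k$ in $n$ variables, with integer coefficients of absolute value $n^{O(1)}$.
Let $f$ accept the inputs $x$ of Hamming weight at most $s$ (or exactly $s$) with
$P(x)=0$. Then one can construct in polynomial time an encoding of $f$ with
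\[
  n^{o(1)}\bigl(n^{k/2}s^{1/2}+s^{k-1/2}n^{1/2}\bigr)
\]
clauses. In particular, every $k$-CNF function whose solutions lie in a Hamming ball
of radius $s\le\sqrt n$ satisfies $\enc(f)\le n^{k/2+o(1)}\sqrt s$.
\end{theorem}

The theorem of~\cite{KPS26}, applied to the same machine, gives
$\Ot((ns)^{k/2})$. For $k$-CNF functions of radius $\sqrt n$, the gap to the lower
bound $\Omega_k(n^{k/2})$ therefore shrinks from $n^{k/4}$ to $n^{1/4+o(1)}$,
independently of $k$. For equations, the factor $\sqrt s$ is necessary.

\begin{theorem}\label{thm:lower}
For every $k\ge2$ there is a constant $C$ such that the following holds for
$k\le s\le n/C$. There are a $k$-uniform hypergraph $H$ on $[n]$ and an integer
$\tau$ for which the function accepting the $s$-sets that span exactly $\tau$ edges
of $H$ needs $\Omega_k(n^{k/2}\sqrt s/\lg n)$ clauses.
\end{theorem}

Our last result involves no advice. Let $\mathsf{ROT}_n(x,s,y)$, with
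$x,y\in\bits^n$ and $s$ written in $\lceil\lg n\rceil$ bits, be $1$ if
$y_{(i+s)\bmod n}=x_i$ for all $0\le i<n$. The usual encoding, through a barrel
shifter, has $\Theta(n\lg n)$ clauses.

\begin{theorem}\label{thm:rot}
$\enc(\mathsf{ROT}_n)=O(n\lg\lg n)$, and the encoding can be built in polynomial time.
\end{theorem}

We do not close the worst-case gap for unrestricted $k$-CNF functions. On dense
inputs the running time $t$ is the bottleneck, and Theorem~\ref{thm:main} does
nothing to reduce it.

\subsection{Further applications of Theorem~\ref{thm:main}}

Often the reads are confined to a few intervals, and then the footprint is easy to bound.

\begin{lemma}\label{lem:pages}
If $|R|\le b$ and $R$ is contained in $p$ intervals of total length $\Lambda$, then
$\fp(R)\le\sqrt{\Lambda b}+2\sqrt{mp}$.
\end{lemma}
\begin{proof}
With $B:=2^j$, we have
\[
 W_j(R)\le\min\Bigl\{b,\ \frac{\Lambda}{B}+2p,\ \frac{2m}{B}\Bigr\}
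 \le\min\Bigl\{b,\frac{\Lambda}{B}\Bigr\}+\min\Bigl\{2p,\frac{2m}{B}\Bigr\}.
\]
Bound each minimum on the right by the geometric mean of its two terms.
\end{proof}

\begin{corollary}\label{cor:csp}
Consider a binary constraint satisfaction problem with $v$ variables, domain size
$d$, and $c$ constraints, in which every variable is constrained. Its set of
solutions, written in one-hot form, has an encoding with
$(d\sqrt{vc}+c\sqrt d)^{1+o(1)}$ clauses.
\end{corollary}
\begin{proof}
Orient each constraint away from one of its variables. For each variable and each of
its values, store one contiguous page. For every outgoing constraint, the page holds
a $d$-bit row marking the allowed values of the other variable. Add a header of
$\Ot(c\lg(2d))$ bits listing the constraints and the page offsets. The machine reads
the header and then one bit per constraint. These $c$ bits lie in at most $v$ pages
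of total length $cd$, out of $cd^2$ bits of pages. The time is $\Ot(vd+c\lg(2d))$,
and $v\le2c$. Apply Lemma~\ref{lem:pages} and Theorem~\ref{thm:main}.
\end{proof}

The support encoding~\cite{Gen02} uses $\Theta(cd)$ clauses, and the theorem
of~\cite{KPS26} gives $\Ot(cd)$. Corollary~\ref{cor:csp} saves a polynomial factor
whenever the domain size and the average degree $c/v$ are both polynomially large.

\begin{corollary}\label{cor:clique}
Let $G$ be a graph with no isolated vertices and $e\ge\binom k2$ edges. The function
that accepts $k$ vertices, written in binary, when they form a clique has an encoding
with $e^{o(1)}(\sqrt{ke}+k^{3/2}e^{1/4})$ clauses.
\end{corollary}
\begin{proof}
Orient each edge toward an endpoint of larger or equal degree. A vertex of out-degree
$D$ has $D$ neighbors of degree at least $D$, so $D\le\sqrt{2e}$. The advice lists the
edges, with both endpoints, grouped by tail. The machine guesses the position of each
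of the $\binom k2$ edges and checks it. Counted in list entries, an accepting run has
$m=e$, $b\le k^2$, $p\le k$, and $\Lambda\le k\sqrt{2e}$. Each entry has $O(\lg e)$
bits. Apply Lemma~\ref{lem:pages} and Theorem~\ref{thm:main}.
\end{proof}

For $k\le e^{1/4}$ this is $e^{o(1)}\sqrt{ke}$, compared with about $k\sqrt e$
in~\cite{KPS26}.

\subsection{Related work}

The closest work is~\cite{KPS26}. From it we take the model, the idea of checking a
table entry with a wide clause, a hashing lemma based on Teutsch's
expanders~\cite{Teu14}, and a bound on the number of auxiliary variables. It also
shows that one contiguous block of advice can be fetched cheaply, which is a first
instance of locality. In another direction, Strassle and Subercaseaux~\cite{SS26}
reduce the number of variables in the Cook--Levin theorem by allowing a disjunction
of many formulas.

Dense graphs that split into large induced matchings were obtained by Ruzsa and
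Szemer\'edi~\cite{RS78} from Behrend's sets~\cite{Beh46}. Such graphs have been used
to avoid interference on shared channels~\cite{BLM93,AMS12}. Dell and van
Melkebeek~\cite{DvM14} used progression-free sets to pack many instances into one
when proving lower bounds on sparsification. Our use is similar in spirit. What is
new is the connection to wide clauses and a product construction that accommodates
arbitrary read sets at all scales. The coloring behind Theorem~\ref{thm:rot} is a
version of the construction of linear-size induced matchings by Fischer et
al.~\cite{FLNRRS02}.

Our lower bounds combine counting with Schuler's width reduction~\cite{Sch05}, which
was designed for satisfiability algorithms. The rank estimate in the proof of
Theorem~\ref{thm:lower} is in the spirit of Ben-Eliezer, Hod, and Lovett~\cite{BHL12}.

\section{Technical Overview}

\subsection{Lookups as induced matchings}

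Place claims of the form ``the advice bit at address $a$ equals $v$'' in some of the
cells of a $q\times q$ grid. Introduce a variable for every row and every column. For
each row, add one clause: if this row is on, then some column that is on holds a true
claim in this row. To check a set of claims, turn on their rows and columns. The check
is sound if no other occupied cell lies in one of these rows and one of these columns.
In other words, the claims should form an induced matching.

The simplest arrangement gives each lookup its own diagonal block, and it leads to
the bound $\sqrt{mb}$. But suppose the advice consists of $K$ pages, each holding $K$
tables of $w^2$ bits, and that a run picks one page and reads one bit from each of its
tables. Then $\sqrt{mb}=K^{3/2}w$. There is a graph on $K^{1+o(1)}$ vertices with $K$
edge-disjoint induced matchings of size $K$. Assign one matching to each page, and
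replace each edge by a block of side $O(w)$. Different pages now share rows and
columns, and $q=K^{1+o(1)}w$ suffices.

\subsection{Arbitrary read sets}

In this example some address bits are \emph{chosen} once, and others are
\emph{branched} over. A choice bit costs nothing extra if it can be paired with a
later branch bit. We find the pairs by matching brackets, and an optimal pairing gives
a maximum over prefixes of the address. That maximum is the footprint.

A real read set has no such fixed pattern. We view it as a trie of depth about
$\lg^{1/3}m$ and split it into a few nearly regular tries. We then hash the children
of each node to distinct slots. The slot supplies branch bits, and the position within
the slot supplies choice bits.

\subsection{Lower bounds}

An encoding on $N$ variables has about $N^2$ bits of information, so counting only
yields $N\gtrsim\sqrt m$. Width reduction shows that it is a union of $2^s$ encodings
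with about $N^2/s$ bits each. If every subfunction that keeps a $2^{-s}$ fraction of
the solutions still reveals $\Omega(m)$ bits of the advice, then $N\gtrsim\sqrt{ms}$.

\section{Encoding Local Computation}

\subsection{Nondeterministic RAM with advice}

As in~\cite{KPS26}, a machine has a fixed program, logarithmic cost, nondeterministic
jumps, and random access to a read-only advice string $A$. We extend $A$ by zeros.
We use Robson's theorem in the following form.

\begin{theorem}[\cite{Rob91}; see {\cite[Section 3]{KPS26}}]\label{thm:robson}
If $g\colon\bits^n\to\bits$ is computed in time $T\ge n$ by a nondeterministic RAM
without advice, then an encoding of $g$ with $O(T\lg T)$ clauses can be built in time
$\poly(T)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

A \emph{pattern} $\pi$ of length $\lambda$ labels each of the positions
$1,\dots,\lambda$ as a \emph{branch} or a \emph{choice}. A \emph{run} of $\pi$ is a
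maximal interval of positions with the same label. If $\beta(p)$ is the number of
branches among the first $p$ positions, the \emph{load} of $\pi$ is
\[
  \mu(\pi):=\max_{0\le p\le\lambda}\Bigl(\beta(p)+\frac{\lambda-p}{2}\Bigr).
\]
A set $P\subseteq\bits^\lambda$ is \emph{admissible} for $\pi$ if the first position
at which any two of its members differ is a branch. The first lemma turns all
admissible sets into induced matchings of a single graph.

\begin{lemma}\label{lem:layout}
Let $\pi$ have length $\lambda$ and at most $r$ runs. There are
$q=2^{\mu(\pi)+O(\sqrt{r\lambda})}$ and maps $\row,\col\colon\bits^\lambda\to[q]$ such
that, for every admissible $P$, all $a,a'\in P$, and all $\omega\in\bits^\lambda$,
\begin{equation}\label{eq:induced}
  \row(\omega)=\row(a)\ \text{ and }\ \col(\omega)=\col(a')
  \quad\Longrightarrow\quad\omega=a.
\end{equation}
The maps can be evaluated in time $\poly(\lambda)$ from tables of $q\poly(\lambda)$
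bits, and the tables can be built in time $2^{O(\lambda)}$.
\end{lemma}

Taking $\omega=a'$ shows that $\row$ is injective on $P$, so $|P|\le q$. The second
lemma describes any read set of small footprint by a few admissible sets.

\begin{lemma}\label{lem:represent}
Let $\ell:=\lceil\lg m\rceil$ and $Q\ge1$. There is a family of $2^{O(\ell^{2/3})}$
pairs $(\pi_d,\dec_d)$ with the following properties.
\begin{enumerate}
\item[(i)] The pattern $\pi_d$ has length $O(\ell)$, has $O(\ell^{1/3})$ runs, and has
load at most $\lg Q+O(\ell^{2/3})$.
\item[(ii)] The map $\dec_d$ sends each string of that length to a pair (address, bit).
It can be evaluated in time $\poly(\ell)$ from tables of $2^{O(\ell^{2/3})}$ bits.
\item[(iii)] For every $A\in\bits^m$ and every $R$ with $\fp(R)\le Q$, there are sets
$P_d$, admissible for $\pi_d$, with $\bigcup_d\dec_d(P_d)=\{(a,A[a]):a\in R\}$.
\end{enumerate}
The family and the tables can be built in time $\poly(m)$.
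\end{lemma}

We first derive the theorem from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every footprint is at most $2m$, so assume $Q\le2m$. Apply Lemma~\ref{lem:represent},
and then apply Lemma~\ref{lem:layout} to each $\pi_d$. This gives maps $\row_d,\col_d$
with a common range $[q]$, where $q=Q\cdot2^{O(\ell^{2/3})}$.

Define a nondeterministic machine $\mathcal B$ without advice. Its input consists of
$x$, a string $\Theta$ holding all parameters and tables, and vectors
$\rho^d,\chi^d\in\bits^q$ for every $d$. It does the following.
\begin{enumerate}
\item For each $d$, it guesses a sorted list $P_d$ of at most $q$ distinct strings and
checks that $P_d$ is admissible. Checking consecutive strings suffices, because in a
sorted list the first difference of any pair is the first difference of some
consecutive pair.
\item It checks that $\rho^d$ and $\chi^d$ are the indicator vectors of $\row_d(P_d)$
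and $\col_d(P_d)$.
\item It stores the pairs in $\bigcup_d\dec_d(P_d)$ and simulates the given machine on
$x$ for time $t$, answering advice queries from these pairs. It rejects if a query
cannot be answered, and it accepts if the simulation accepts.
\end{enumerate}
By Theorem~\ref{thm:robson}, the function computed by $\mathcal B$ has an encoding
with $\Ot(t)+Q\cdot2^{O(\ell^{2/3})}$ clauses. Fix $\Theta$ by unit clauses, and regard
$\Theta$, $\rho^d$, and $\chi^d$ as auxiliary variables.

Call $\omega$ \emph{true for $d$} if $\dec_d(\omega)=(a,A[a])$ for some $a$. For every
$d$ and every $i\in[q]$, add the clause
\begin{equation}\label{eq:wide}
  \overline{\rho^d_i}\ \lor\bigvee_{\substack{\omega\text{ true for }d\\ \row_d(\omega)=i}}
  \chi^d_{\col_d(\omega)}.
\end{equation}
There are $Q\cdot2^{O(\ell^{2/3})}$ such clauses. The strings $\omega$ have length
$O(\ell)$, so the whole formula can be written in time $\poly(t+m)$.

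Suppose that $f(x)=1$. Take an accepting run as in the hypothesis, and take the sets
$P_d$ that Lemma~\ref{lem:represent}(iii) gives for its read set. With the
corresponding indicator vectors, $\mathcal B$ accepts. If $\rho^d_i=1$, then
$i=\row_d(a)$ for some $a\in P_d$. This $a$ is true for $d$, and
$\chi^d_{\col_d(a)}=1$, so \eqref{eq:wide} holds.

Conversely, suppose that the formula is satisfiable on $x$, and let $P_d$ be the sets
guessed in an accepting run of $\mathcal B$. Let $a\in P_d$. The clause
\eqref{eq:wide} for $i=\row_d(a)$ gives a true string $\omega$ with
$\row_d(\omega)=\row_d(a)$ and $\col_d(\omega)=\col_d(a')$ for some $a'\in P_d$. By
\eqref{eq:induced}, $\omega=a$. Hence every stored pair agrees with $A$. The simulated
run is therefore a genuine accepting run, and $f(x)=1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:layout}}

Behrend's construction~\cite{Beh46} gives, for every $e\ge1$ and in time $2^{O(e)}$, a
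set of $2^e$ positive integers of size at most $2^{e+O(\sqrt e)}$ in which
$x+x''=2x'$ implies $x=x'=x''$.

\begin{proof}[Proof of Lemma~\ref{lem:layout}]
Read choices as opening brackets and branches as closing brackets. Scan from left to
right, and match each branch to the most recent unmatched choice, if there is one. Say
this produces $e$ pairs and leaves $u$ branches and $v$ choices unmatched.

Let $p$ be the position of the last unmatched branch, or $0$ if there is none. Every
choice before $p$ is matched before $p$, and every branch after $p$ is matched to a
choice after $p$. If $e_1$ pairs lie before $p$, then $\beta(p)=u+e_1$ and
$\lambda-p=2(e-e_1)+v$. Hence
\begin{equation}\label{eq:load}
  u+e+v/2\le\mu(\pi).
\end{equation}

Put two pairs in the same \emph{group} if their choices lie in the same run and their
branches lie in the same run. During the scan, a new group starts only when a run of
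branches begins or a run of choices has just been used up. So there are at most $r$
groups.

Consider a group $g$ with $e_g$ pairs. For a string $\omega$, let
$z_g(\omega)\in\{0,\dots,2^{e_g}-1\}$ be the number written in the choice positions of
$g$. Identify the $2^{e_g}$ settings of the branch positions of $g$ with the elements
of a Behrend set, and let $x_g(\omega)$ be the element given by $\omega$. Split the
unmatched choices into two sets $Z_1,Z_2$ of size at most $\lceil v/2\rceil$, and let
$U$ be the set of unmatched branches. Define
\begin{align*}
  \row(\omega)&:=\bigl(\omega|_U,\ \omega|_{Z_1},\ (z_g(\omega)+x_g(\omega))_g\bigr),\\
  \col(\omega)&:=\bigl(\omega|_U,\ \omega|_{Z_2},\ (z_g(\omega)+2x_g(\omega))_g\bigr).
\end{align*}
By \eqref{eq:load} and the Cauchy--Schwarz inequality, these tuples can be written as
numbers in a range of size
\[
  2^{u+\lceil v/2\rceil}\prod_g2^{e_g+O(\sqrt{e_g})}\le2^{\mu(\pi)+O(\sqrt{r\lambda})}.
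\]
The tables need only describe the groups and list the Behrend sets.

Now suppose that $\row(\omega)=\row(a)$ and $\col(\omega)=\col(a')$, with $a,a'\in P$.
We claim that, for each group $g$,
\begin{equation}\label{eq:group}
  z_g(a)=z_g(a')\quad\Longrightarrow\quad
  x_g(\omega)=x_g(a)=x_g(a')\ \text{ and }\ z_g(\omega)=z_g(a).
\end{equation}
Indeed, subtracting the row equation for $g$ from the column equation gives
$x_g(\omega)=2x_g(a')-x_g(a)$. So the three elements coincide, and then the row
equation gives $z_g(\omega)=z_g(a)$.

Suppose that $a\ne a'$, and let $i$ be the first position where they differ. By
admissibility, $i$ is a branch. It is not in $U$, since $a|_U=\omega|_U=a'|_U$. So $i$
belongs to a group $g$. All choice positions of $g$ lie in a run before the run of $i$,
so $z_g(a)=z_g(a')$. By \eqref{eq:group}, $x_g(a)=x_g(a')$, which contradicts
$a_i\ne a'_i$.

Thus $a=a'$, and \eqref{eq:group} applies to every group. So $\omega$ agrees with $a$
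on all matched positions. It also agrees with $a$ on $U$, $Z_1$, and $Z_2$. Hence
$\omega=a$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:represent}}

We need the following hash table, which is derived in~\cite{KPS26} from Teutsch's
expanders~\cite{Teu14}.

\begin{lemma}[{\cite[Section 4.4.1]{KPS26}}]\label{lem:hash}
For $1\le d\le K$, one can build in time $\poly(K)$ a bipartite graph between $[K]$ and
at most $17d$ slots with two properties. Every subset of $[K]$ of size at most $d$ can
be matched into the slots. Every slot has degree at most $\lceil K\delta_K/d\rceil$,
where $1\le\delta_K=(\lg K)^{O(1)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:represent}]
Let $\kappa:=\lceil\ell^{2/3}\rceil$, $h:=\lceil\ell/\kappa\rceil$, and $K:=2^\kappa$.
Write addresses as strings of $h$ digits in base $K$, most significant first. For
$1\le i\le h$, a set $R$ has $W_{\kappa(h-i)}(R)$ distinct prefixes of length $i$.

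A \emph{type} is a tuple $d=(d_1,\dots,d_h)$ of powers of two between $1$ and $K$. A
set of addresses \emph{fits} $d$ if, in its trie, every node at depth $i-1$ has at most
$d_i$ children. A type is \emph{cheap} if
\begin{equation}\label{eq:cheap}
  d_1\cdots d_i\,K^{(h-i)/2}\le2^hQ\qquad\text{for all }1\le i\le h.
\end{equation}
Our family is indexed by the cheap types. There are at most
$(\kappa+1)^h=2^{O(\ell^{2/3})}$ of them.

\medskip\noindent\emph{Splitting a read set.}
We show that a set $R$ with $\fp(R)\le Q$ is a union of sets that fit distinct cheap
types. Start with the single part $R$, and refine the partition for
$i=h,h-1,\dots,1$ as follows. For an address in a current part $S$, count the children
of its prefix of length $i-1$ in the trie of $S$. Label the address with the least
power of two $d_i$ that is at least this count, and split $S$ by label.

Neither this step nor any later one separates two addresses of $S$ with the same prefix
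of length $i-1$. So the count never changes again. In the final part with labels $d$,
every node at depth $i-1$ has more than $d_i/2$ and at most $d_i$ children. This part
fits $d$. If it is nonempty, then it has at least $d_1\cdots d_i/2^i$ prefixes of
length $i$. On the other hand, $R$ has at most $Q/K^{(h-i)/2}$ such prefixes. This
proves \eqref{eq:cheap}.

\medskip\noindent\emph{The patterns.}
Choose an integer $\gamma\ge1$ with $2^\gamma\ge\delta_K$ and $\gamma=O(\lg(2\kappa))$.
For a power of two $d_i\le K$, take the graph of Lemma~\ref{lem:hash} on the $K$
digits. Name each slot by a string $c$ of $\lg d_i+5$ bits, and name each neighbor of a
slot by a string $z$ of $\kappa-\lg d_i+\gamma$ bits. Let $D_{d_i}(c,z)$ be the digit
so named, or $0$ if the name is unused. Any set of at most $d_i$ digits then has names
$(c,z)$ with pairwise distinct $c$.

For a cheap type $d$, consider strings $c_1z_1c_2z_2\cdots c_hz_hv$, where $(c_i,z_i)$
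has the lengths just given and $v$ is one bit. The pattern $\pi_d$ labels the $c_i$ as
branches and everything else as choices. The map $\dec_d$ returns the address with
digits $D_{d_i}(c_i,z_i)$, together with the bit $v$. Each table $D_{d_i}$ has
$32K2^\gamma$ entries, which gives (ii).

The pattern has length $h(\kappa+\gamma+5)+1=O(\ell)$ and $2h$ runs. The quantity
$\beta(p)+(\lambda-p)/2$ increases along branches and decreases along choices, so it is
largest at the end of some $c_i$. There, by \eqref{eq:cheap}, it is at most
\[
  \lg(d_1\cdots d_i)+\frac{(h-i+1)\kappa}{2}+O(h\gamma)
  \le\lg Q+\frac\kappa2+O(h\gamma)=\lg Q+O(\ell^{2/3}).
\]
This gives (i).

For (iii), let $S$ be the part of $R$ that fits $d$. At every node of its trie, name the
children by pairs $(c,z)$ with distinct $c$. Represent $a\in S$ by the names along its
path, followed by $A[a]$. If two addresses first differ in digit $i$, then their
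representatives share the first $i-1$ names and have different $c_i$. So the set $P_d$
of representatives is admissible.
\end{proof}

\section{Encoding $k$-CNF Functions on Sparse Inputs}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By padding, assume that $n$ is a power of two. The advice is a table indexed by $[n]^k$
in lexicographic order. Each cell has $\lambda=O(\lg n)$ bits, where $\lambda$ is a power
of two. Store the coefficient of each nonconstant monomial of $P$ in one cell whose index
consists exactly of the variables of that monomial, possibly repeated. All other cells
hold $0$. Append $O(\lambda)$ bits giving $n$, $s$, and the constant term.

The machine finds the support $X$ of $x$ and rejects if the weight condition fails.
Otherwise it computes $P(x)$ by adding the constant term to the cells indexed by $X^k$.
This takes time $\Ot(n+s^k)$.

Consider aligned blocks of $n^{k-i}\nu$ cells, where $1\le i\le k$ and $\nu\le n$ is a
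power of two. Such a block is determined by the first $i-1$ indices and one of $n/\nu$
intervals for the $i$th index. The number of blocks touched is therefore at most
\[
  s^{i-1}\min\{s,n/\nu\}\le s^{i-1}\sqrt{sn/\nu}.
\]
These blocks contribute at most $\sqrt\lambda\,s^{i-1/2}n^{(k-i+1)/2}$ to the footprint.
This expression is geometric in $i$, so it is largest at $i=1$ or $i=k$.

Blocks smaller than a cell contribute at most $\lambda s^k$. The appended bits and the
blocks larger than the table contribute $O(\lambda n^{k/2})$. So the footprint is
$O(\lambda(n^{k/2}s^{1/2}+s^{k-1/2}n^{1/2}))$, and Theorem~\ref{thm:main} gives the
stated bound.

For a $k$-CNF function, negate variables so that the center of the ball is the all-zero
input, and let $P$ count the violated clauses. This is a polynomial of degree at most $k$
with coefficients of size $O_k(n^k)$. If $s\le\sqrt n$, the first term of the bound
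dominates.
\end{proof}

\section{Lower Bounds}

We use two facts from~\cite[Sections 4.6 and 5.2]{KPS26}. First, if $\enc(f)\ge1$, then
$f$ has an optimal encoding with fewer auxiliary variables than clauses. Second, if
$f(x)=1$ and there are $u$ coordinates, each of which makes $f$ false when flipped alone,
then $\enc(f)\ge u$. To see the latter, fix a satisfying assignment extending $x$. Each of
the $u$ variables must supply the only true literal of some clause.

\subsection{Width reduction}

\begin{lemma}\label{lem:width}
Let $n,q\ge1$, $N:=n+q$, and $1\le s\le N$. There is a set $\mathcal G$ of functions on
$n$ inputs, with $\lg|\mathcal G|=O(N^2\lg^2N/s)$, such that every $f$ on $n$ inputs with
$\enc(f)\le q$ is the disjunction of at most $2^s$ members of $\mathcal G$.
\end{lemma}
\begin{proof}
Let $w:=\lceil N\lg N/s\rceil$. Let $\mathcal G$ consist of the functions that have an
encoding on $N$ variables with at most $2N$ clauses, each of width at most $w$. Then
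$\lg|\mathcal G|=O(Nw\lg N)$, as required.

Let $\varphi$ encode $f$ with at most $q$ clauses, none tautological, on at most $N$
variables. Given a satisfying assignment $\sigma$, we run Schuler's
procedure~\cite{Sch05}. Initially no variable is \emph{frozen}. Process the clauses $C$ in
order, repeating the following for each.
\begin{enumerate}
\item If a frozen variable satisfies $C$ under $\sigma$, go to the next clause.
\item Otherwise, let $C'$ consist of the first $w$ literals of $C$ on unfrozen variables,
or all of them if there are fewer. If $\sigma$ satisfies $C'$, record $C'$ and go to the
next clause.
\item Otherwise, declare a \emph{failure}, freeze the variables of $C'$, and return to
step~1 with the same clause.
\end{enumerate}
Let $\varphi_\sigma$ consist of the recorded clauses and the unit clauses that fix the
frozen variables to their values under $\sigma$. Then $\sigma$ satisfies $\varphi_\sigma$,
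and $\varphi_\sigma$ implies $\varphi$. So $f$ is the disjunction of the functions encoded
by the formulas $\varphi_\sigma$, and these functions lie in $\mathcal G$.

Since $\sigma$ satisfies $C$, each failure freezes exactly $w$ new variables. So there are
at most $N/w$ failures. The list of clauses at which failures occur determines
$\varphi_\sigma$, because the newly frozen values are the ones that falsify $C'$. There are
at most $(q+1)^{N/w}\le2^s$ such lists.
\end{proof}

\subsection{Optimality for every profile}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
Let $j$ attain the maximum in $\fp(R_0)$, and put $u:=W_j(R_0)$ and $B:=2^j$. Regard the
first $u$ blocks of the advice as tables $T_1,\dots,T_u$ of $B$ bits each, and let
\[
  f_T(a_1,v_1,\dots,a_u,v_u):=\bigwedge_{i\in[u]}\bigl[T_i[a_i]=v_i\bigr].
\]
The obvious machine reads a set $R$ with one address in each table. (It can be given $u$
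and $j$ in its program.) For $i\le j$ we have $W_i(R)=u\le W_i(R_0)$. For $i\ge j$ we have
$W_i(R)=\lceil u2^{j-i}\rceil\le W_i(R_0)$.

Let $q:=\max_T\enc(f_T)$. Flipping the bits $v_i$ shows that $q\ge u$, so
$N:=u(j+1)+q\le(\ell+2)q$. Apply Lemma~\ref{lem:width} with $s=u$. Each $f_T$ accepts $B^u$
inputs, so some $g\in\mathcal G$ with $g\le f_T$ accepts at least $(B/2)^u$ inputs.

Fix any $g$ that accepts this many inputs and lies below some $f_T$. Let $S_i$ be the set of
values taken by $a_i$ on $g^{-1}(1)$. Then $\prod_i|S_i|\ge(B/2)^u$, so
$\sum_i|S_i|\ge uB/2$. The condition $g\le f_T$ determines $T_i$ on $S_i$, so it holds for
at most a $2^{-uB/2}$ fraction of all $T$. Therefore $\lg|\mathcal G|\ge uB/2$, which gives
$N\lg N=\Omega(u\sqrt B)$. Since $u\sqrt B=\fp(R_0)\le2^\ell$, we conclude that
$q=\Omega(\fp(R_0)/\ell^2)$.
\end{proof}

\subsection{Equations on sparse inputs}

\begin{lemma}\label{lem:rank}
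Let $s\ge k$ and $d\ge2k4^k$, and let $\mathcal S\subseteq[d]^s$ have size at least
$(d/4)^s$. The real functions on $\mathcal S$ that depend on at most $k$ coordinates span a
space of dimension at least $\frac12\binom sk(d/4)^k$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of exponent vectors of the standard monomials of the vanishing
ideal of $\mathcal S$, in any monomial order. These monomials form a basis of the functions
on $\mathcal S$, and $\mathcal D$ is closed under decreasing coordinates~\cite{CLO}. Also
$\mathcal D\subseteq\{0,\dots,d-1\}^s$, since $\prod_{v\in[d]}(y_i-v)$ vanishes on
$\mathcal S$.

For a $k$-set $I$ of coordinates, the projection $\mathcal D_I$, extended by zeros, is
contained in $\mathcal D$. Shearer's inequality~\cite{CGFS86} states that
$\prod_I|\mathcal D_I|\ge|\mathcal D|^{\binom{s-1}{k-1}}$. So the average size of
$\mathcal D_I$ is at least $|\mathcal D|^{k/s}\ge(d/4)^k$. At most
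$kd^{k-1}\le\frac12(d/4)^k$ members of $\mathcal D_I$ have a zero coordinate. Hence at least
$\frac12\binom sk(d/4)^k$ standard monomials involve exactly $k$ variables, and they are
linearly independent on $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $C:=2k4^k$ and $d:=\lfloor n/s\rfloor$. Fix $s$ disjoint classes of $d$ vertices each,
and identify their transversals with $[d]^s$. Let $\mathcal E$ be the set of $k$-sets that
meet $k$ different classes.

For $H\subseteq\mathcal E$, a transversal spans one of at most $\binom sk+1\le2^s$ possible
numbers of edges. Let $\tau(H)$ be the most frequent number, and let $f_H$ accept the
$s$-subsets of $[n]$ that span exactly $\tau(H)$ edges. Put $q:=\max_H\enc(f_H)$. Flipping
any bit of an accepted input changes its weight, so $q\ge n$ and $N:=n+q\le2q$.

By Lemma~\ref{lem:width}, for each $H$ some $g\in\mathcal G$ with $g\le f_H$ accepts a set
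$\mathcal S$ of at least $(d/4)^s$ transversals. Fix such a $g$ and a value $\tau$. If $H$
gives rise to this pair, then its indicator vector satisfies
\[
  \sum_{e\in\mathcal E}H_e\,[e\subseteq y]=\tau\qquad\text{for all }y\in\mathcal S.
\]
The functions $y\mapsto[e\subseteq y]$ span all functions of at most $k$ coordinates. By
Lemma~\ref{lem:rank}, this linear system has rank at least
$\rho:=\frac12\binom sk(d/4)^k=\Omega_k(n^k)$. In a solution, the non-pivot coordinates
determine the rest. So at most a $2^{-\rho}$ fraction of all $H$ solve the system.

Summing over the pairs $(g,\tau)$ gives $\lg|\mathcal G|+s\ge\rho$. Since $s\le N^2/s$, it
follows that $N\lg N=\Omega_k(n^{k/2}\sqrt s)$. Hence $q=\Omega_k(n^{k/2}\sqrt s/\lg n)$.
\end{proof}

\section{Encoding Rotations}

A stage of a barrel shifter selects one of two displacements with $O(n)$ clauses. We show
that a stage of the same size can select one of $n^{\Omega(1/\lg\lg n)}$ displacements.
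Write $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer. Call a set $\Delta$
of integers \emph{separated} if every $\delta\in\Delta$ has a real number $\theta_\delta$
such that $\|\theta_\delta(\delta-\delta')\|\ge1/80$ for all other $\delta'\in\Delta$.

\begin{lemma}\label{lem:switch}
Let $\Delta\subseteq(-n,n)$ be separated, and let $(e_\delta)_{\delta\in\Delta}$ be variables
of which exactly one is true. The condition that $y\in\bits^n$ is $x\in\bits^n$ rotated by
the selected $\delta$ can be encoded with $O(n)$ clauses.
\end{lemma}
\begin{proof}
Color each integer $i$ by $\kappa_\delta(i):=\lfloor80\,(\theta_\delta i\bmod1)\rfloor$. By
separation, $\kappa_\delta(j-\delta')=\kappa_\delta(j-\delta)$ only if $\delta'=\delta$.

For every $-n<i<2n$, color $c$, and bit $v$, introduce a variable $p_{i,c,v}$ with the clauses
\[
  \overline{p_{i,c,v}}\lor[x_{i\bmod n}=v]
  \qquad\text{and}\qquad
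  \overline{p_{i,c,v}}\lor\bigvee_{\delta:\,\kappa_\delta(i)=c}e_\delta.
\]
For every $0\le j<n$, color $c$, and bit $v$, add the clause
\[
  [y_j\ne v]\ \lor\bigvee_{\delta:\,\kappa_\delta(j-\delta)\ne c}e_\delta\
  \lor\bigvee_{\delta'\in\Delta}p_{j-\delta',c,v}.
\]
Let $\delta$ be selected. For each $j$, the last clause is satisfied by its first two parts
unless $v=y_j$ and $c=\kappa_\delta(j-\delta)$. In that case the first two families of clauses
force $p_{j-\delta',c,v}$ to be false for every $\delta'\ne\delta$. They allow
$p_{j-\delta,c,v}$ to be true exactly when $x_{(j-\delta)\bmod n}=y_j$.
\end{proof}

\begin{lemma}\label{lem:digits}
Let $M\ge\max\{2d,80\}$ and $a\ne0$ be integers. If the members of
$\mathcal C\subseteq\bits^d$ have pairwise Hamming distance at least $d/10$, then
$\{a\sum_{i<d}\sigma_iM^i:\sigma\in\mathcal C\}$ is separated.
\end{lemma}
\begin{proof}
Let $r:=\lfloor M/(2d)\rfloor\ge M/(4d)$. For the displacement $\delta$ given by $\sigma$, take
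$\theta_\delta:=(r/a)\sum_{i<d}(2\sigma_i-1)M^{-i-1}$. If $\delta'$ is given by
$\sigma'\ne\sigma$, then
\[
  \theta_\delta(\delta-\delta')=r\sum_{i,l<d}(2\sigma_i-1)(\sigma_l-\sigma'_l)M^{l-i-1}.
\]
The terms with $l>i$ are integers. The terms with $l=i$ add up to
$r\operatorname{dist}(\sigma,\sigma')/M\in[1/40,1/2]$. The terms with $l<i$ contribute at most
$2rd/M^2\le1/M\le1/80$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rot}]
Assume that $n$ is large. Let $M=2^g$ be the least power of two that is at least $2\lg n$, and
let $d$ be the largest even integer with $M^d\le n$. We compose $O(g)=O(\lg\lg n)$ stages of
$O(n)$ clauses each, using auxiliary variables for the intermediate strings.

At most $2g$ bits of $s$ have position $gd$ or higher. Handle each of them by an ordinary
barrel shifter stage. The remaining positions are $gi+b$ with $0\le i<d$ and $0\le b<g$. Fix
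$b$. Split the indices $i$ into two equal halves, and split each half into $O(1)$ chunks of
size at most $d/8$.

Let $I$ be a chunk, and let $J$ be the half that does not contain it. The greedy
(Gilbert--Varshamov) construction gives a map $E\colon\bits^I\to\bits^J$ whose values have
pairwise distance at least $d/10$. This is possible because $(1-H(1/5))/2>1/8$, where $H$ is
the binary entropy function.

If $u\in\bits^I$ holds the bits of $s$ at the positions $gi+b$ with $i\in I$, then we must
rotate by $2^b\sum_{i\in I}u_iM^i$. This is the sum of
\[
  2^b\Bigl(\sum_{i\in I}u_iM^i+\sum_{i\in J}E(u)_iM^i\Bigr)
  \qquad\text{and}\qquad
  -2^b\sum_{i\in J}E(u)_iM^i.
\]
As $u$ varies, each of these two expressions takes distinct values of absolute value less than
$M^d\le n$. These values form a separated set by Lemma~\ref{lem:digits}. One-hot variables for
$u$ can be defined from the bits of $s$ with $O(d2^d)=o(n)$ clauses. So two applications of
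Lemma~\ref{lem:switch} perform the rotation for this chunk. There are $O(g)$ chunks in total,
and every step takes polynomial time.
\end{proof}

\end{document}
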